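\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uA}{\underline{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Adapted martingales and layer potentials]{Adapted martingales and the stability of layer potentials for divergence form elliptic equations with complex $L^\infty$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

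\begin{abstract}
Let $L=-\dv A(x)\nabla$ be an elliptic operator in $\R^{n+1}$, $n\ge2$, whose coefficients are bounded, complex and independent of the last variable. Alfonseca, Auscher, Axelsson, Hofmann and Kim proved that $L^2$ boundedness and invertibility of the layer potentials of $L$ persist under small complex $L^\infty$ perturbations of $A$, and that both properties hold when $A$ is real and symmetric. We give a short proof of these two theorems. The new ingredient is a dyadic martingale which replaces a vector field, in each cube, by the solution of least $L^2$ norm having the same mean. Its differences are square summable by Bessel's inequality and Carleson's lemma. This gives the underlying quadratic estimate directly, with no $Tb$ argument and no appeal to the solution of the Kato problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, statement of results, history}

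This paper concerns the layer potentials of operators $L=-\dv A\nabla$ in $\R^{n+1}=\{(x,t):x\in\R^n,\ t\in\R\}$, $n\ge2$. The complex matrix $A=A(x)$ does not depend on $t$, and
\begin{equation}\label{ell}
\re\langle A(x)\xi,\xi\rangle\ge\lambda|\xi|^2\quad(\xi\in\C^{n+1}),\qquad \|A\|_\infty\le\Lambda .
\end{equation}
We say that $L$ satisfies the \emph{standard assumptions} if, in addition, there are $C,\alpha>0$ such that every weak solution of $Lu=0$ or of $L^*u=0$ in a ball $2\mathcal B$ of radius $2R$ obeys
\begin{equation}\label{dgn}
|u(Y)-u(Z)|\le C\Big(\frac{|Y-Z|}{R}\Big)^\alpha\Big(\fint_{2\mathcal B}|u|^2\Big)^{1/2},\qquad Y,Z\in\mathcal B .
\end{equation}
For real $A$ this is the De Giorgi--Nash theorem. By \cite{A}, the property survives complex $L^\infty$ perturbations of $A$ below a threshold that depends only on $n$ and the constants in \eqref{ell} and \eqref{dgn}.

We need \eqref{dgn} only to have a fundamental solution. Under the standard assumptions, Hofmann and Kim \cite[Section 3]{HK} construct a unique kernel $\Gamma(X,Y)$, continuous off the diagonal, with the following properties:
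\begin{itemize}
\item $|\Gamma(X,Y)|\le C|X-Y|^{1-n}$, and $L\Gamma(\cdot,Y)=0$ away from $Y$;
\item for $g\in C_0^\infty(\R^{n+1})$, the function $u=\int\Gamma(\cdot,Y)g(Y)\,dY$ satisfies $Lu=g$ and $\nabla u\in L^2(\R^{n+1})$.
\end{itemize}
Uniqueness gives $\Gamma(x,t,y,s)=\Gamma(x,t-s,y,0)$. Let $\Gamma^*$ be the kernel for $L^*$, and write $\partial_\nu=-e_{n+1}\cdot A\nabla$ and $\partial_{\nu^*}=-e_{n+1}\cdot A^*\nabla$. For $f\in C_0^\infty(\R^n)$, the single and double layer potentials are
\[
S_tf(x)=\int_{\R^n}\Gamma(x,t,y,0)f(y)\,dy,\qquad
\mathcal D_tf(x)=\int_{\R^n}\overline{\partial_{\nu^*}\Gamma^*(y,0,x,t)}\,f(y)\,dy ,
\]
with $t\ne0$ in the second formula. Bounded operators are extended to $L^2$ by density. The boundary operators $K$ and $\widetilde K$ are defined by the jump relations
\begin{equation}\label{jump}
\mathcal D_tf\to(\mp\tfrac12I+K)f,\qquad \partial_\nu S_tf\to(\pm\tfrac12I+\widetilde K)f\qquad\text{as }t\to0^\pm .
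\end{equation}
For $U$ defined in the upper half-space, put
\[
\widetilde N_*U(x_0)=\sup_{|x-x_0|<t}\Big(\fint_{|s-t|<t/2}\fint_{|y-x|<t}|U(y,s)|^2\,dy\,ds\Big)^{1/2}.
\]
We identify the homogeneous Sobolev space $\dot L^2_1(\R^n)$, through the gradient, with the curl-free fields in $L^2$.

In the terminology of \cite{AAAHK}, $L$ has \emph{Good Layer Potentials} if
\begin{equation}\label{bounds}
\sup_{t\ne0}\|\mathcal D_tf\|_2+\|\widetilde N_*(\nabla S_{\pm t}f)\|_2
+\Big(\int_{\R}\|t\partial_t^2S_tf\|_2^2\,\frac{dt}{|t|}\Big)^{1/2}\le C\|f\|_2
\end{equation}
and the five operators
\begin{equation}\label{five}
\pm\tfrac12I+K,\ \ \pm\tfrac12I+\widetilde K:L^2\to L^2,\qquad S_0:L^2\to\dot L^2_1
\end{equation}
are bounded and invertible. The constant in \eqref{bounds} and the norms of these operators and their inverses are the \emph{Layer Potential Constants} of $L$.

Our purpose is to give a short proof of the two main theorems of \cite{AAAHK}.

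\begin{theorem}\label{tstab}
Let $L_0=-\dv A^0\nabla$ satisfy the standard assumptions, and let $L_0$ and $L_0^*$ have Good Layer Potentials. There is $\epsilon_0>0$, depending only on $n$, the constants in \eqref{ell} and \eqref{dgn}, and the Layer Potential Constants of $L_0$ and $L_0^*$, with the following property. If $A^1$ is a complex $t$-independent matrix with $\|A^1-A^0\|_\infty\le\epsilon_0$, then $L_1=-\dv A^1\nabla$ and $L_1^*$ have Good Layer Potentials.
\end{theorem}

\begin{theorem}\label{tsym}
If $A$ is real and symmetric and satisfies \eqref{ell}, then $L$ has Good Layer Potentials, with constants depending only on $n$, $\lambda$ and $\Lambda$.
\end{theorem}

Solvability of the $L^2$ Dirichlet, Neumann and Regularity problems is obtained in \cite{AAAHK} as a corollary of these theorems. We do not repeat that deduction.

We turn to earlier work. The proof in \cite{AAAHK} relies on Calder\'on--Zygmund theory, the solution of the Kato problem \cite{AHLMcT}, two local $Tb$ theorems, and estimates for the Poisson kernel. A second approach \cite{AAH,AAMc1} rewrites $Lu=0$ as a first order system $\partial_tF+DBF=0$. Ros\'en \cite{R} identified the layer potentials with functions of the operator $DB$, and concluded that they are always bounded and depend holomorphically on $A$. Another proof of boundedness, by a local $Tb$ theorem, is in \cite{GH}.

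The route through $DB$ is the shortest that we know of, and its difficulty lies in the quadratic estimate of Axelsson, Keith and McIntosh \cite{AKMc} (Theorem \ref{tquad} below). The streamlined proof of that estimate in \cite{AAMc2} follows the scheme of \cite{AHLMcT}. It uses off-diagonal bounds, a principal part approximation, test functions depending on a small parameter, a splitting of a space of matrices into sectors, a stopping time, and a John--Nirenberg argument for Carleson measures.

We keep the first order system, but prove the quadratic estimate with none of these six steps. A $Tb$ argument uses one test function on all subcubes of a given cube, and must stop where its averages degenerate. We change the test functions at every generation, taking the orthogonal projections of the constants onto the local solutions. Their averages never degenerate. Since the spaces of local solutions are nested, the successive changes are orthogonal, and so they satisfy a Carleson condition automatically.

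To our knowledge this argument is new, but its ingredients have precedents. For a scalar coefficient on the line, our martingale is the one that Coifman, Jones and Semmes \cite{CJS} used for the Cauchy integral. The monotone matrices $G_j$ of Section \ref{smart} are modeled on the coarse-grained matrices of quantitative homogenization \cite{AS,AK}, where the defect of subadditivity likewise controls the change of the optimizers between scales. Averaging over dyadic grids to dispose of boundary layers is a device of Nazarov, Treil and Volberg \cite{NTV}.

The remaining steps are short versions of known arguments. Ros\'en's formula is derived by a Duhamel computation like the one in \cite{AE}. The non-tangential estimate compares the semigroup with the resolvent, as in \cite{AAH,AA}. Invertibility comes from Verchota's method \cite{V}, in the first order form of \cite{AAMc1}. Beyond textbook material and the facts about \eqref{dgn} and $\Gamma$ recalled above, we quote only McIntosh's abstract theorem on functional calculus (Theorem \ref{tmc}).

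As for notation, we split vectors as $v=(v_\|,v_\perp)\in\C^n\times\C$. From now on $L^2$ usually means $L^2(\R^n;\C^{n+1})$, with norm $\|\cdot\|$, and $\Delta$ is the Laplacian in $x$. Implicit constants depend only on dimension and ellipticity.

Section \ref{sacc} sets up the first order system. The new argument occupies Sections \ref{smart} and \ref{squad}. Section \ref{srep} establishes \eqref{jump} and \eqref{bounds}, and the last two sections prove Theorems \ref{tstab} and \ref{tsym}.

\section{Some consequences of accretivity}\label{sacc}

Define in $L^2$, with maximal domains,
\[
Dv=(-\nabla_xv_\perp,\ \dv_xv_\|),\qquad \curl v=(\partial_iv_k-\partial_kv_i)_{1\le i<k\le n}.
\]
The Fourier transform shows that $D$ is self-adjoint, that the closure $\cH$ of its range is the null space of $\curl$, and that
\begin{equation}\label{hodge}
D^2+\curl^*\curl=-\Delta .
\end{equation}
For a Lipschitz function $\chi$, the commutators $[D,\chi]$ and $[\curl,\chi]$ are multiplications by matrices of size $\lesssim|\nabla\chi|$.

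Since $\re A_{n+1,n+1}\ge\lambda$, the map $\uA\xi=(\xi_\|,(A\xi)_\perp)$ has a bounded inverse. Define the matrix $B(x)$ by
\[
B\uA\xi=((A\xi)_\|,\xi_\perp).
\]
Then $\re\langle B\uA\xi,\uA\xi\rangle=\re\langle A\xi,\xi\rangle$, so for some $\kappa=\kappa(\lambda,\Lambda)\in(0,1]$,
\begin{equation}\label{acc}
\re\langle B(x)\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad\|B\|_\infty\le\kappa^{-1}.
\end{equation}
If $F=\uA\nabla u$, then $BF=((A\nabla u)_\|,\partial_tu)$, and therefore
\begin{equation}\label{system}
\partial_tF+DBF=(0,-Lu)
\end{equation}
in the sense of distributions. Until the end of Section \ref{squad}, $B$ may be any matrix function satisfying \eqref{acc}.

\begin{lemma}\label{lres}
For real $t\ne0$, the resolvent $R_t=(I+itDB)^{-1}$ exists, and $R_t$ and $tR_tD$ are bounded on $L^2$ uniformly in $t$. Moreover, there is $\delta=\delta(n,\kappa)>0$ such that $\|\rho R_tg\|\lesssim\|\rho g\|$ for each weight $\rho(x)=e^{-\delta|x-x_0|/|t|}$.
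\end{lemma}

\begin{proof}
Write $I+itDB=(B^{-1}+itD)B$. The first factor and its adjoint are strictly accretive, uniformly in $t$, which gives the bound for $R_t$. Next, $itR_tD=(I-R_t)B^{-1}$ on the domain of $D$. Finally, if $v=R_tg$, then $\rho v=R_t(\rho g+it[D,\rho]Bv)$. Thus $\|\rho v\|\lesssim\|\rho g\|+\delta\|\rho v\|$, and the last term is absorbed for small $\delta$.
\end{proof}

The resolvents preserve $\cH$. Let $T$ be the restriction of $DB$ to $\cH$. Then $T=D_\cH B_\cH$, where $D_\cH=D|_\cH$ is self-adjoint and injective, and the compression $B_\cH$ of $B$ to $\cH$ is invertible by \eqref{acc}. Hence $T$ is closed, densely defined and injective. Its adjoint $B_\cH^*D_\cH$ is similar to $D_\cH B_\cH^*$, which is the operator built in the same way from $B^*$.

\begin{theorem}\label{tquad}
Let $\Theta_t=tDB\,R_tR_{-t}=\frac1{2i}(R_{-t}-R_t)$. Then
\[
\int_0^\infty\|\Theta_th\|^2\,\frac{dt}t\lesssim\|h\|^2,\qquad h\in\cH .
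\]
\end{theorem}

We postpone the proof to Sections \ref{smart} and \ref{squad}. Applied to $B$ and to $B^*$, the theorem shows that $T$ meets the hypotheses of the following general result of operator theory (\cite{Mc}; for double sectors see \cite{ADMc} and \cite[Section 2]{AKMc}).

\begin{theorem}[McIntosh]\label{tmc}
Let $T$ be a closed, densely defined, injective operator in a Hilbert space, with $\|(I+itT)^{-1}\|\le C_0$ for all real $t$. Suppose that
\[
\int_0^\infty\|tT(I+t^2T^2)^{-1}h\|^2\,\frac{dt}t\le C_0\|h\|^2
\]
for all $h$, and likewise for $T^*$. Then $T$ has a functional calculus $b\mapsto b(T)$ for the bounded holomorphic functions on a double sector $\{\zeta\neq0:|\arg(\pm\zeta)|<\mu\}$, $\mu<\pi/2$, with the following properties.
\begin{enumerate}
\item[(a)] $\|b(T)\|\le C\|b\|_\infty$.
\item[(b)] If $b_m\to b$ boundedly and locally uniformly, then $b_m(T)\to b(T)$ and $b_m(T)^*\to b(T)^*$ strongly.
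\item[(c)] If $|\psi(\zeta)|\le C_1\min(|\zeta|,|\zeta|^{-1})$, then $\psi(T)$ is the absolutely convergent integral $\frac1{2\pi i}\int\psi(\zeta)(\zeta-T)^{-1}d\zeta$ over the boundary of a smaller double sector, and $\int_0^\infty\|\psi(tT)h\|^2\,dt/t\le CC_1^2\|h\|^2$.
\end{enumerate}
The angle $\mu$, the contour and the constant $C$ depend only on $C_0$.
\end{theorem}

We shall apply this to the functions
\[
\sgn\zeta=\sgn(\re\zeta),\qquad k_t(\zeta)=\sgn(t)\,e^{-t\zeta}\,1_{\{t\re\zeta>0\}}\quad(t\ne0).
\]
By (a) and (b), the operators $k_t(T)$ are uniformly bounded and smooth in $t\neq0$, with $\partial_tk_t(T)=-Tk_t(T)$. They have the strong limits
\begin{equation}\label{limits}
k_{0^\pm}(T)=\tfrac12(\sgn(T)\pm I),\qquad k_{\pm\infty}(T)=0 .
\end{equation}

\section{An adapted martingale}\label{smart}

Fix any translate of the dyadic grid of $\R^n$. For $j\ge0$, let $\DD_j$ be its open cubes of side $2^{-j}$, and let $E_j$ be the operator that averages over these cubes. For a cube $Q$, the \emph{solutions in $Q$} form the closed subspace
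\[
\cN(Q)=\{v\in L^2(Q;\C^{n+1}):\ DBv=0\text{ and }\curl v=0\text{ as distributions in }Q\}.
\]
Let $\cN_j$ consist of the $v\in L^2$ that are solutions in every $Q\in\DD_j$. No condition is imposed across the faces, so $\cN_j\subset\cN_{j+1}$.

\begin{lemma}\label{lmart}
Every $h\in L^2$ is the sum of a weakly convergent series $\sum_{j\ge0}d_j$ with
\[
d_j\in\cN_j,\qquad E_jd_{j+1}=0,\qquad\sum_{j\ge0}\|d_j\|^2\lesssim\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ act in each $Q\in\DD_j$ as the orthogonal projection onto $\cN(Q)$. Being local, $\Pi_j$ may be applied to a constant $\xi\in\C^{n+1}$. Define matrix functions $W_j$ and $G_j$ by
\[
W_j(x)\xi=(\Pi_j\xi)(x),\qquad G_j=E_jW_j .
\]
If $a$ is constant on the cubes of $\DD_j$, then $W_ja=\Pi_ja$, and so $\|W_ja\|\le\|a\|$.

\smallskip
\noindent\emph{Step 1: the matrices $G_j$ are Hermitian and, for some $c=c(\kappa)>0$,}
\begin{equation}\label{G}
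cI\le G_j\le I,\qquad G_j\le E_jG_{j+1}.
\end{equation}
On a cube $Q\in\DD_j$ we have
\[
\langle G_j\xi,\xi\rangle=\fint_Q|\Pi_j\xi|^2\le\fint_Q|\Pi_{j+1}\xi|^2=\langle E_jG_{j+1}\xi,\xi\rangle\le|\xi|^2 ,
\]
so only the lower bound needs proof. Let $V$ be the closure in $L^2(Q)$ of $\{D\varphi:\varphi\in C_0^\infty(Q)\}$. Its elements are curl-free and have mean zero. By \eqref{acc} and the Lax--Milgram lemma, there is $v\in\xi+V$ with $Bv\perp V$ and $\fint_Q|v|^2\lesssim|\xi|^2$. This $v$ lies in $\cN(Q)$ and has mean $\xi$. Hence
\[
|\xi|^2=\fint_Q\langle v,\xi\rangle=\fint_Q\langle v,\Pi_j\xi\rangle\lesssim|\xi|\,\langle G_j\xi,\xi\rangle^{1/2}.
\]

\smallskip
\noindent\emph{Step 2: a Carleson condition.} We use the Hilbert--Schmidt norm for matrices. We claim that for every $Q\in\DD_k$,
\begin{equation}\label{pack}
\sum_{j\ge k}\int_Q|W_{j+1}-W_j|^2\le(n+1)|Q|,\qquad
\sum_{j\ge k}\int_Q|G_{j+1}-G_j|^2\le(n+1)|Q| .
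\end{equation}
The $\Pi_j$, $j\ge k$, form an increasing sequence of orthogonal projections in $L^2(Q)$. The first estimate is therefore Bessel's inequality, applied to the $n+1$ constant coordinate vectors. For the second, write
\[
|G_{j+1}|^2-|G_j|^2=|G_{j+1}-G_j|^2+2\tr\big(G_j(G_{j+1}-G_j)\big).
\]
The integral over $Q$ of the last term is $2\int_Q\tr(G_j(E_jG_{j+1}-G_j))$. It is nonnegative, because both factors are positive semidefinite by \eqref{G}. Summing in $j$, the left side telescopes, and $|G_j|^2\le n+1$. This proves \eqref{pack}.

Carleson's lemma states that if $\alpha_Q\ge0$ and $\sum_{Q'\subset Q}\alpha_{Q'}\le C|Q|$ for all dyadic $Q$, then $\sum_Q\alpha_Q|\fint_Qh|^2\le4C\|h\|^2$. Put $\gamma_j=|W_{j+1}-W_j|+|G_{j+1}-G_j|$, and take $\alpha_Q=\int_Q\gamma_j^2$ for $Q\in\DD_j$. By \eqref{pack},
\begin{equation}\label{carl}
\sum_{j\ge0}\|\gamma_jE_jh\|^2\lesssim\|h\|^2 .
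\end{equation}

\smallskip
\noindent\emph{Step 3: the decomposition.} Set
\[
a_j=G_j^{-1}E_jh,\qquad h_j=W_ja_j=\Pi_ja_j .
\]
Then $h_j\in\cN_j$, $E_jh_j=E_jh$ and $\|h_j\|\lesssim\|h\|$. (In each cube, $h_j$ is the solution of least norm with the same mean as $h$.) For any $g\in L^2$ we have $\langle h-h_j,g\rangle=\langle h-h_j,g-E_jg\rangle\to0$, so $h_j\to h$ weakly.

Let $d_0=h_0$ and $d_{j+1}=h_{j+1}-h_j$. Then $d_j\in\cN_j$ and $E_jd_{j+1}=0$. Moreover,
\begin{align*}
d_{j+1}&=(W_{j+1}-W_j)a_j+W_{j+1}(a_{j+1}-a_j),\\
G_{j+1}(a_{j+1}-a_j)&=(E_{j+1}-E_j)h-(G_{j+1}-G_j)a_j .
\end{align*}
Since $a_{j+1}-a_j$ is constant on the cubes of $\DD_{j+1}$, these identities and \eqref{G} give
\[
\|d_{j+1}\|\lesssim\|(E_{j+1}-E_j)h\|+\|\gamma_jE_jh\| .
\]
Now square and sum, using \eqref{carl} and the orthogonality of the ordinary martingale differences.
\end{proof}

\section{Proof of Theorem \ref{tquad}: the quadratic estimate}\label{squad}

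Condition \eqref{acc} is invariant under dilations, so it suffices to bound the integral over $2^{-N}\le t\le1$, uniformly in the integer $N$. Let $\EE$ denote the average over the finite set of translations $\omega\in2^{-N}\mathbb Z^n\cap[0,1)^n$. Given $h\in\cH$, let $h=\sum_jd_j^\omega$ be the decomposition of Lemma \ref{lmart} for the standard grid translated by $\omega$. Put $\beta_j=(\EE\|d_j^\omega\|^2)^{1/2}$, so that $\sum_j\beta_j^2\lesssim\|h\|^2$. By Schur's test, the theorem follows from the estimate
\begin{equation}\label{claim}
\|\Theta_th\|\lesssim\sum_{j\ge0}\min\big\{(2^jt)^{1/2},(2^jt)^{-1}\big\}\,\beta_j,\qquad2^{-N}\le t\le1 .
\end{equation}

To prove \eqref{claim}, fix $t$ and a unit vector $\varphi\in L^2$. Let $g=\Theta_t^*\varphi$ and $w=R_t^*R_{-t}^*\varphi$. Since $(DB)^*=B^*D$, we have $g=tB^*Dw$ and $tB^*Dg=\varphi-w$. Thus Lemma \ref{lres} gives
\[
\|w\|+\|g\|+t\|Dg\|\lesssim1 .
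\]
We make $g$ smooth by subtracting a field orthogonal to $\cH$. With $P=(I-t^2\Delta)^{-1}$, let $p=t\curl Pg$ and
\begin{equation}\label{gtilde}
\tilde g=g-t\curl^*p=tB^*Dw-t\curl^*p .
\end{equation}
By \eqref{hodge}, $\tilde g=Pg+tDP(tDg)$. Plancherel's theorem then yields
\begin{equation}\label{gbounds}
\|w\|+\|p\|+\|\tilde g\|+t\|\nabla\tilde g\|\lesssim1 .
\end{equation}
None of these functions depends on $\omega$. Since $\curl h=0$,
\[
|\langle\Theta_th,\varphi\rangle|=|\langle h,\tilde g\rangle|\le\sum_{j\ge0}\EE|\langle d_j^\omega,\tilde g\rangle| .
\]
We estimate the terms in two ranges, and drop the superscript on $d_j^\omega$.

\smallskip
\noindent\emph{Small cubes: $2^{-j}<t$.} Here $j\ge1$ and $E_{j-1}d_j=0$. By Poincar\'e's inequality and \eqref{gbounds},
\[
|\langle d_j,\tilde g\rangle|=|\langle d_j,\tilde g-E_{j-1}\tilde g\rangle|\lesssim(2^jt)^{-1}\|d_j\| .
\]
The average in $\omega$ is $\lesssim(2^jt)^{-1}\beta_j$.

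\smallskip
\noindent\emph{Large cubes: $2^{-j}\ge t$.} Let $Z^\omega$ be the set of points within distance $t$ of a face of a cube of generation $j$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/t$, which vanishes near these faces and equals $1$ outside $Z^\omega$. Because $d_j\in\cN_j$, the identities
\[
DB(\chi d_j)=[D,\chi]Bd_j,\qquad\curl(\chi d_j)=[\curl,\chi]d_j
\]
hold in all of $\R^n$. Hence, by \eqref{gtilde},
\[
\langle d_j,\tilde g\rangle=\langle(1-\chi)d_j,\tilde g\rangle+t\langle[D,\chi]Bd_j,w\rangle-t\langle[\curl,\chi]d_j,p\rangle .
\]
All three integrands vanish outside $Z^\omega$. With $H=|\tilde g|+|w|+|p|$, we obtain
\[
|\langle d_j,\tilde g\rangle|\lesssim\|d_j\|\,\|1_{Z^\omega}H\|_2 .
\]
For fixed $x$, each coordinate of $x-\omega$ is equidistributed modulo $2^{-j}$ over $2^{N-j}$ equally spaced points. At most $2^{N+1}t+1\le3\cdot2^Nt$ of them lie within $t$ of $0$. So $\EE1_{Z^\omega}(x)\le3n\,2^jt$, and Cauchy--Schwarz and \eqref{gbounds} give
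\[
\EE|\langle d_j,\tilde g\rangle|\lesssim\beta_j\Big(\int_{\R^n}H^2\,\EE1_{Z^\omega}\Big)^{1/2}\lesssim(2^jt)^{1/2}\beta_j .
\]

Taking the supremum over $\varphi$ proves \eqref{claim}, and with it Theorem \ref{tquad}. \qed

\section{Representation, jump relations, and boundedness}\label{srep}

In this section $L$ satisfies the standard assumptions, and $T$ is the operator associated with $A$. For a scalar function $f\in L^2(\R^n)$ we write $\ff=(0,-f)$, which belongs to $\cH$.

\begin{lemma}\label{lrep}
For $f\in C_0^\infty(\R^n)$ and $t\ne0$, we have $\uA\nabla S_tf=k_t(T)\ff$.
\end{lemma}

\begin{proof}
The function $u(x,t)=S_tf(x)$ is bounded and continuous in $\R^{n+1}$, by the size and continuity of $\Gamma$. For $\phi\in C_0^\infty(\R)$, its convolution with $\phi$ in the $t$ variable is
\[
u_\phi(x,t)=\iint\Gamma(x,t,y,s)f(y)\phi(s)\,dy\,ds .
\]
Thus $Lu_\phi=f\phi$ and $\nabla u_\phi\in L^2(\R^{n+1})$. Since $\partial_tu_\phi=u_{\phi'}$, the field $F=\uA\nabla u_\phi$ and all its $t$-derivatives lie in $L^2(\R;\cH)$. So $F$ is a smooth $\cH$-valued function that tends to $0$ at $\pm\infty$. By \eqref{system}, it takes values in the domain of $T$, and $F'+TF=\phi\ff$. Consequently
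\[
\frac{d}{dr}\big(k_r(T)F(t-r)\big)=-\phi(t-r)\,k_r(T)\ff,\qquad r\ne0 .
\]
Integrate over $r<0$ and over $r>0$. As $k_{0^+}(T)-k_{0^-}(T)=I$, the result is
\[
F(t)=\int_\R\phi(t-r)\,k_r(T)\ff\,dr .
\]
Since $\phi$ is arbitrary, $\nabla u=\uA^{-1}k_t(T)\ff$ as distributions in $\R^{n+1}$. The right side is continuous in $t\ne0$ with values in $L^2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pbdd}
The estimate \eqref{bounds} holds with $C=C(n,\lambda,\Lambda)$, and the limits \eqref{jump} exist in $L^2$ norm. Moreover,
\begin{equation}\label{formulas}
\widetilde Kf=-\tfrac12(\sgn(T)\ff)_\perp,\qquad\nabla_xS_0f=\tfrac12(\sgn(T)\ff)_\| ,
\end{equation}
and $K$ is the adjoint of the operator $\widetilde K$ associated with $L^*$.
\end{proposition}

\begin{proof}
\emph{The single layer.} By Lemma \ref{lrep} and \eqref{limits}, $\nabla S_t$ is uniformly bounded on $L^2$, and
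\[
\nabla S_tf\to\mp\frac{f}{2A_{n+1,n+1}}\,e_{n+1}+\tfrac12\uA^{-1}\sgn(T)\ff\qquad\text{in $L^2$, as }t\to0^\pm .
\]
Since $\partial_\nu u=-(\uA\nabla u)_\perp$, and $S_tf\to S_0f$ locally uniformly for $f\in C_0^\infty$, this gives the second relation in \eqref{jump} and both formulas in \eqref{formulas}. Also $t\partial_t^2S_tf=-(B\,tTk_t(T)\ff)_\perp$. The square function bound is therefore Theorem \ref{tmc}(c) with $\psi(\zeta)=\zeta k_{\pm1}(\zeta)$.

\smallskip
\noindent\emph{The double layer.} If $v(y,s)$ solves $L^*v=0$ near the plane $s=0$, then so does $\partial_sv$. Caccioppoli's inequality for $v$ and $\partial_sv$ shows that $\nabla v(\cdot,0)$ exists in $L^2_{\mathrm{loc}}$ and is controlled by local $L^2$ norms of $v$. For $v=\Gamma^*(\cdot,\cdot,x,t)$ with $t\ne0$, this gives a meaning to the kernel of $\mathcal D_t$ and justifies Fubini's theorem in the identity
\[
\langle\mathcal D_tf,g\rangle=\langle f,\partial_{\nu^*}S^{L^*}_{-t}g\rangle,\qquad f,g\in C_0^\infty(\R^n).
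\]
Here $S^{L^*}$ is the single layer potential of $L^*$. The assertions about $\mathcal D_t$ and $K$ now follow from Lemma \ref{lrep} for $L^*$ and the statement on adjoints in Theorem \ref{tmc}(b).

\smallskip
\noindent\emph{The non-tangential estimate.} We treat $t>0$; the case $t<0$ is symmetric. Let $h=k_{0^+}(T)\ff\in\cH$, and write
\[
k_t(T)\ff=R_te^{t^2\Delta}h+U_t,\qquad U_t=\psi(tT)\ff+R_t(I-e^{t^2\Delta})h ,
\]
where $\psi(\zeta)=(e^{-\zeta}-(1+i\zeta)^{-1})1_{\{\re\zeta>0\}}$. On $\cH$ we have $-\Delta=D^2$, so $(I-e^{t^2\Delta})h=tD\,\theta(tD)h$ with $\theta(s)=(1-e^{-s^2})/s$. Theorem \ref{tmc}(c), the bound for $tR_tD$ and the spectral theorem for $D$ give
\[
\int_0^\infty\|U_t\|^2\,\frac{dt}t\lesssim\|f\|_2^2 .
\]
For any function $V$, the definition of $\widetilde N_*$ implies
\begin{equation}\label{nt}
\widetilde N_*V(x_0)^2\lesssim\sup_{t>0}\int_{t/2}^{3t/2}\fint_{|y-x_0|<4s}|V(y,s)|^2\,dy\,\frac{ds}s .
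\end{equation}
For $V=U$, we extend the $s$ integral to $(0,\infty)$ and integrate in $x_0$, to obtain $\|\widetilde N_*U\|_2\lesssim\|f\|_2$. For the other term, let $M$ be the Hardy--Littlewood maximal operator. Then $|e^{s^2\Delta}h(y)|\lesssim(1+|y-x_0|/s)^nMh(x_0)$, so the weighted bound of Lemma \ref{lres} gives
\[
\fint_{|y-x_0|<4s}|R_se^{s^2\Delta}h|^2\,dy\lesssim s^{-n}\int_{\R^n}e^{-2\delta|y-x_0|/s}|e^{s^2\Delta}h|^2\,dy\lesssim Mh(x_0)^2 .
\]
By \eqref{nt} and the maximal theorem, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{tstab}: stability}

\begin{lemma}\label{llip}
Let $A^0$ and $A^1$ satisfy \eqref{ell}, and let $T_0$ and $T_1$ be the associated operators in $\cH$. Then $\|\sgn(T_1)-\sgn(T_0)\|\lesssim\|A^1-A^0\|_\infty$.
\end{lemma}

\begin{proof}
The entries of $B$ are polynomials in those of $A$ and in $1/A_{n+1,n+1}$. Hence $\epsilon=\|B^1-B^0\|_\infty\lesssim\|A^1-A^0\|_\infty$. By Theorem \ref{tmc}(a) we may assume that $0<\epsilon<\kappa/4$. For complex $z$ with $|z|<\kappa/(2\epsilon)$, the matrix $B^z=B^0+z(B^1-B^0)$ satisfies \eqref{acc} with $\kappa/2$ in place of $\kappa$. The resolvent of $T_z=D_\cH B^z_\cH$,
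\[
(\zeta-T_z)^{-1}=(B^z_\cH)^{-1}\big(\zeta(B^z_\cH)^{-1}-D_\cH\big)^{-1},
\]
is holomorphic in $z$. So is $\psi(T_z)$, for $\psi$ as in Theorem \ref{tmc}(c). By (a) and Cauchy's estimate,
\[
\|\psi(T_1)-\psi(T_0)\|\lesssim\epsilon\,\|\psi\|_\infty .
\]
Take $\psi=k_{1/m}+k_{-1/m}-k_m-k_{-m}$ and let $m\to\infty$. These functions converge boundedly and locally uniformly to $\sgn$, so (b) finishes the proof.
\end{proof}

Now let $L_0$ be as in Theorem \ref{tstab}. For small $\epsilon_0$, the matrix $A^1$ satisfies \eqref{ell} with constants $\lambda/2$ and $2\Lambda$, and $L_1$ satisfies the standard assumptions by \cite{A}. Proposition \ref{pbdd} then gives \eqref{jump} and \eqref{bounds} for $L_1$ and $L_1^*$.

Apply Lemma \ref{llip} to $A^0,A^1$ and to their adjoints. By Proposition \ref{pbdd}, each operator in \eqref{five} changes by $O(\epsilon_0)$ in norm when $L_0$ is replaced by $L_1$, or $L_0^*$ by $L_1^*$. If $\epsilon_0$ is small in terms of the norms of the inverses for $L_0$ and $L_0^*$, a Neumann series inverts the perturbed operators. \qed

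\section{Proof of Theorem \ref{tsym}: invertibility}

Let $A$ be real and symmetric. By Proposition \ref{pbdd}, only the invertibility of the operators \eqref{five} remains to be proved.

We first derive the Rellich estimate. Let $Jv=(v_\|,-v_\perp)$. Then $JD=-DJ$, so $\re\langle Jv,Dv\rangle=0$ for $v$ in the domain of $D$. By the symmetry of $A$,
\[
\langle JB\uA\xi,\uA\xi\rangle=\sum_{i,k\le n}A_{ik}\xi_k\overline{\xi_i}-A_{n+1,n+1}|\xi_\perp|^2 ,
\]
which is real. Hence the matrix $JB$ is Hermitian. For $F(t)=k_t(T)\ff$ and $t\ne0$, it follows that
\[
\frac d{dt}\langle JBF,F\rangle=-2\re\langle JBF,DBF\rangle=0 .
\]
Since $F(t)\to0$ at $\pm\infty$, the traces $F^\pm=F(0^\pm)$ satisfy $\langle JBF^\pm,F^\pm\rangle=0$. In other words,
\[
\langle(BF^\pm)_\|,F^\pm_\|\rangle=\langle(BF^\pm)_\perp,F^\pm_\perp\rangle=\tfrac12\langle BF^\pm,F^\pm\rangle .
\]
By \eqref{acc}, we get $\|F^\pm\|\lesssim\min(\|F^\pm_\|\|_2,\|F^\pm_\perp\|_2)$. Now \eqref{limits} and \eqref{formulas} say that
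\[
F^+-F^-=\ff,\qquad F^\pm_\|=\nabla_xS_0f,\qquad F^\pm_\perp=-(\pm\tfrac12I+\widetilde K)f .
\]
Therefore, for either sign,
\begin{equation}\label{lower}
\|f\|_2\le\|F^+\|+\|F^-\|\lesssim\|\nabla_xS_0f\|_2\lesssim\|(\pm\tfrac12I+\widetilde K)f\|_2 .
\end{equation}

The bounds \eqref{lower} hold uniformly for the real symmetric matrices $(1-\sigma)I+\sigma A$, $0\le\sigma\le1$. By \eqref{formulas} and Lemma \ref{llip}, the corresponding operators $\widetilde K$ and $S_0$ are norm continuous in $\sigma$. At $\sigma=0$ we have $\sgn(T)=D(-\Delta)^{-1/2}$, so that $\widetilde K=0$ and $S_0=\frac12(-\Delta)^{-1/2}$. Thus $\pm\frac12I+\widetilde K$ and $S_0$ are invertible at $\sigma=0$. The method of continuity makes them invertible at $\sigma=1$, and \eqref{lower} bounds their inverses in terms of $n,\lambda,\Lambda$. Finally, $L=L^*$, so $\pm\frac12I+K$ is the adjoint of $\pm\frac12I+\widetilde K$ and is invertible with the same bound. \qed

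\end{document}
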